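\documentclass[12pt]{article}
\usepackage{fullpage, amsthm, amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{example}[theorem]{Example}

\def\CC{\mathbb{C}}
\def\Fq{\mathbb{F}_q}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\calA{\mathcal{A}}
\def\calD{\mathcal{D}}
\def\calE{\mathcal{E}}
\def\calG{\mathcal{G}}
\def\calL{\mathcal{L}}
\def\calM{\mathcal{M}}
\def\calN{\mathcal{N}}
\def\calO{\mathcal{O}}
\def\calT{\mathcal{T}}
\def\calV{\mathcal{V}}
\def\gothm{\mathfrak{m}}
\def\gotho{\mathfrak{o}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sym}{Sym}
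\DeclareMathOperator{\Tr}{Tr}

\title{Diophantine geometry of the Fargues--Fontaine curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $K$ be the function field of the Fargues--Fontaine curve attached to a $p$-adic field $E$ and an algebraically closed perfectoid field. We prove the Mordell conjecture and the Mordell--Weil theorem (in the form of Lang and N\'eron) over every finite extension of $K$, the Shafarevich conjecture for curves over $K$ (up to geometric isomorphism), and a sharp $abc$ inequality. The first two follow from a general statement: the rational points of a variety which do not lie on rational curves are all defined over one finitely generated extension of $E$. The proofs start from the fact that the curve has no nonzero global K\"ahler differential, which replaces the missing derivative with respect to $p$.
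\end{abstract}

\section*{Introduction}

A Witt vector over a perfect valuation ring may be regarded as an analytic function of the variable $p$. Kedlaya \cite{kedlaya} made this precise in Berkovich's geometry: these functions have Gauss norms, Newton polygons and factorizations into linear terms, and they live on a tree whose points are classified like those of a disc. Fargues and Fontaine \cite{ff} divided the punctured disc by Frobenius and obtained a complete curve $X$ over a $p$-adic field $E$. Although $X$ is not of finite type over $E$, its divisors and vector bundles behave much like those of the projective line.

Less is known about polynomial equations over the function field $K$ of $X$. Fargues \cite{fargues} classified torsors under reductive groups on $X$, and conjectured that $K$ satisfies Tsen's theorem. Fargues and Scholze \cite[\S IV.4]{fs} showed that the space of sections of a smooth quasiprojective scheme over $X$ is cohomologically smooth where the tangent bundle has positive slopes. Howe \cite{howe} has developed a differential calculus for such spaces, which is applied to unlikely intersections in \cite{howe-klevdal}. To our knowledge, the Diophantine finiteness theorems for function fields have had no counterpart over $K$, and there are two evident obstacles. First, the classical proofs differentiate along the base curve, and one cannot differentiate with respect to $p$; the lack of a substitute is already noted in \cite[Remark~3.11]{kedlaya}. Second, Riemann--Roch spaces on $X$ have infinite dimension over $E$, so points of bounded height are not parametrized by a scheme of finite type.

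In this paper, we show that these theorems hold nonetheless. Let $L$ be a finite extension of $K$.
\begin{itemize}
\item
A nonisotrivial curve of genus at least $2$ over $L$ has finitely many rational points (Corollary~\ref{C:mordell}).
\item
The group of rational points of an abelian variety over $L$ is finitely generated modulo its constant part (Corollary~\ref{C:mw}).
\item
The nonisotrivial curves over $K$ of a given genus $g \geq 2$, with good reduction outside a given finite set, fall into finitely many geometric isomorphism classes (Theorem~\ref{T:shafarevich}).
\item
If $a+b=c$ for sections $a,b,c$ of $\calO_X(n)$ with no common zero and $n>0$, then $abc$ has at least $n+1$ distinct zeroes, and equality can occur. This is a case of a Vojta inequality valid in any dimension and over any $L$ (Theorem~\ref{T:vojta}).
\end{itemize}
The first two statements are instances of a transfer principle (Theorem~\ref{T:points}): for any variety over $L$, the rational points not lying on rational curves are defined over a single finitely generated extension of $E$. This in turn comes from a structure theorem for $K$ (Theorem~\ref{T:structure}). Each finitely generated subextension of $K/E$ lies in another one, over which $K$ is a union of function fields of rationally connected varieties.

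Our method is to view $X$ as a Zariski dense curve in each variety $Z$ over $E$ whose function field lies in $K$. We prove that the tangent bundle of $Z$ always has positive slopes on $X$ (Theorem~\ref{T:negative}). The analytic input is that a solution of equations over $E$ can be moved by perturbing Teichm\"uller coordinates; here we use the continuity of Gauss norms from \cite{kedlaya}. The algebraic input adapts the theory of positive foliations, due to Miyaoka \cite{miyaoka}, Bost \cite{bost}, Bogomolov--McQuillan \cite{bm} and Campana--P\u{a}un \cite{cp}, and Hartshorne's finiteness theorem for formal rational functions \cite{hartshorne}. We then choose $Z$ so as to minimize the degree of the tangent bundle, in the manner of the self-sufficient closures of Hrushovski \cite{hrushovski}.

Throughout, $E$ is the field of constants, so the results say nothing about the $abc$ conjecture for number fields. We use characteristic $0$ repeatedly and do not treat local fields $E$ of characteristic $p$.

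\section{The curve}

We first fix notation and recall what we need from \cite{ff}.

\begin{hypothesis}
Throughout the paper, let $E$ be a finite extension of $\QQ_p$ with uniformizer $\pi$ and residue field $\Fq$. Let $F$ be an algebraically closed field containing $\Fq$, complete for a nontrivial nonarchimedean absolute value. For a normed ring $A$, write $\gotho_A$ and $\gothm_A$ for the closed and open unit balls.
\end{hypothesis}

\begin{defn}
For $R$ a perfect $\Fq$-algebra, put $W_E(R) = W(R) \otimes_{W(\Fq)} \gotho_E$. The series $x = \sum_{i \gg -\infty} \pi^i [x_i]$ with bounded coefficients $x_i \in F$ form a subring of $W_E(F)[\pi^{-1}]$, on which
\[
\lambda_r(x) = \max_i \{ q^{-i} |x_i|^r \} \qquad (r>0)
\]
is a multiplicative norm. Let $B$ be the completion for this family of norms and $\varphi$ its $q$-Frobenius. Put
\[
P_n = P_n(F) = B^{\varphi = \pi^n}, \qquad X = X_F = \operatorname{Proj} \bigoplus_{n \geq 0} P_n.
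\]
For $x \in P_n$, the function $\log \lambda_r(x)$ is convex in $r$, and $\lambda_{qr}(x) = q^{-n} \lambda_r(x)$. Hence $P_n$ is a Banach space over $E$ for the single norm $\|\cdot\| = \lambda_1$. Tuples carry the maximum norm.
\end{defn}

\begin{theorem} \label{T:ff}
The following statements hold.
\begin{enumerate}
\item[(a)]
The scheme $X$ is integral, noetherian and regular of dimension $1$. Its closed points have algebraically closed residue fields. We have $H^0(X,\calO(n)) = P_n$ and $P_0 = E$.
\item[(b)]
A nonzero element of $P_1$ has one zero, which is simple; this identifies $(P_1 \setminus \{0\})/E^\times$ with the set of closed points. For $n>0$, each element of $P_n$ is a product of $n$ elements of $P_1$. Counting closed points defines an isomorphism $\deg: \Pic(X) \to \ZZ$.
\item[(c)]
The map $\ell(u) = \sum_{i \in \ZZ} \pi^i [u^{q^{-i}}]$ is a homeomorphism $\gothm_F \to P_1$.
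\item[(d)]
Every vector bundle on $X$ is a direct sum of stable bundles $\calO(\mu)$, one for each slope $\mu \in \QQ$. The bundle $\calO(\mu) \otimes \calO(\mu')$ is a sum of copies of $\calO(\mu+\mu')$. We have $H^0(X,\calO(\mu)) = 0$ if and only if $\mu<0$.
\item[(e)]
These constructions are functorial for isometric $\Fq$-embeddings $F \to F'$. The morphism $X_{F'} \to X_F$ is flat and pulls $\calO(\mu)$ back to $\calO(\mu)$.
\end{enumerate}
\end{theorem}
\begin{proof}
See \cite[\S 4.4 and Th\'eor\`emes~6.2.1, 6.5.2, 8.2.10]{ff}. For the formula in (c), see also \cite[Proposition~II.2.2]{fs}.
\end{proof}

Let $K$ be the function field of $X$, and write $\calO_y$, $\gothm_y$, $\kappa(y)$ for the local ring, maximal ideal and residue field at $y \in X$. By (a), $E$ is algebraically closed in $K$.

\begin{defn}
A vector bundle on $X$ is \emph{positive} if all of its slopes are positive, and similarly for \emph{nonnegative}, \emph{negative} and \emph{nonpositive}. The zero bundle has all four properties. Each bundle $\calE$ has a unique positive subbundle $\calE^+$ with $\calE/\calE^+$ nonpositive. The degree of a torsion coherent sheaf is its length.

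We use the following consequences of Theorem~\ref{T:ff}(d) freely. Each of the four properties is stable under extensions. Positivity and nonnegativity pass to the target of a generically surjective map, and the other two pass to subsheaves. A map from a positive bundle to a nonpositive one is zero. A nonzero coherent quotient of a positive bundle has positive degree. A bundle is negative if and only if it has no nonzero section.
\end{defn}

The next estimate is a form of the slope method of \cite{bost}.

\begin{lemma} \label{L:slope}
Let $\calT$ be a positive bundle of rank $r>0$ and least slope $\mu$, and let $\calL$ be a line bundle of degree $\delta$. Let $\calV$ be a globally generated bundle with a finite filtration $\calV = \calV^0 \supseteq \calV^1 \supseteq \cdots \supseteq 0$ such that $\calV^j/\calV^{j+1}$ embeds into $\Sym^j \calT^\vee \otimes \calL$. Then
\[
\rank \calV \leq 2(1 + 2|\delta|/\mu)^r.
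\]
\end{lemma}
\begin{proof}
Let $r_j$ be the rank of $\calV^j/\calV^{j+1}$. Then $0 \leq \deg \calV \leq \sum_j r_j(\delta - j\mu)$. Hence the indices $j \leq 2|\delta|/\mu$ contribute at least half of $\sum_j r_j$. Their contribution is at most the number of monomials of degree at most $2|\delta|/\mu$ in $r$ variables.
\end{proof}

\section{Results from algebraic geometry}

We next collect the statements about varieties of finite type which will be used later. All fields in this section have characteristic $0$. A curve over an extension of a field $k$ is \emph{isotrivial} if, over an algebraic closure, it is the base extension of a curve over $\overline{k}$. Curves of genus $g$ are understood to be smooth, projective and geometrically connected.

\begin{theorem} \label{T:classical}
Let $N/k$ be a finitely generated regular field extension, and let $g \geq 2$.
\begin{enumerate}
\item[(a)]
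A nonisotrivial curve of genus $g$ over $N$ has finitely many rational points.
\item[(b)]
For $A$ an abelian variety over $N$, the group $A(N)/\Tr_{N/k}(A)(k)$ is finitely generated.
\item[(c)]
If $k$ is algebraically closed, a smooth connected curve over $k$ (not necessarily proper) carries only finitely many nonisotrivial smooth proper families of curves of genus $g$.
\end{enumerate}
\end{theorem}
\begin{proof}
See \cite{manin, grauert} for (a), \cite{lang-neron, conrad} for (b), and \cite{parshin, arakelov} for (c).
\end{proof}

\begin{defn}
A line bundle $\calL$ on a smooth projective variety is \emph{exceptional} if it is pseudoeffective and, for every line bundle $\calA$, the numbers $h^0(\calL^m \otimes \calA)$ are bounded for $m \geq 0$. This is the condition $\kappa_\sigma(\calL) = 0$ of \cite{nakayama}. It is unaffected by extension of the base field, since we need only test powers of one ample bundle $\calA$.
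\end{defn}

\begin{theorem} \label{T:birational}
In the following statements, varieties are smooth, projective and geometrically connected. Rational connectedness and uniruledness are meant geometrically.
\begin{enumerate}
\item[(a)]
A variety which is not rationally connected admits a dominant rational map, defined over the base field, to a variety of positive dimension which is not uniruled.
\item[(b)]
If $Z' \to Z$ is surjective, and its generic fibre is geometrically connected and not uniruled, then $\omega_{Z'/Z}$ is pseudoeffective.
\item[(c)]
Over $\CC$, an exceptional line bundle is numerically equivalent to an effective $\QQ$-divisor, and its first Chern class contains only one closed positive current.
\item[(d)]
Let $W \to \overline{\calM}_g$ be a morphism to the stack of stable curves of genus $g \geq 2$, which meets $\calM_g$ and is generically finite onto its image. Let $\calE$ be the pullback of the bundle of $1$-forms with logarithmic poles on the boundary. Then for $\calA$ ample and some $m>0$, the bundle $\Sym^m \calE \otimes \calA^{-1}$ is generically generated by global sections.
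\end{enumerate}
\end{theorem}
\begin{proof}
For (a), take the maximal rationally connected fibration \cite[\S IV.5]{kollar} and apply \cite[Corollary~1.4]{ghs}. For (b), combine \cite[Corollary~0.3]{bdpp} with \cite[Theorem~V.4.1]{nakayama}. In (c), the bundle is numerically equivalent to the negative part of its divisorial Zariski decomposition, whose components are numerically independent \cite[\S III.1, \S V.1]{nakayama}; for the assertion on currents, see \cite[\S 3, \S 5]{boucksom}. In (d), $\calE$ is the direct image of the square of the relative dualizing sheaf \cite[\S 2]{harris-mumford}, which is big by \cite[Theorem~3.5]{viehweg}; see also the discussion in \cite{vz}.
\end{proof}

The following lemma is close to known splitting theorems for foliations with trivial canonical class \cite{lpt}. We give a direct proof.

\begin{lemma} \label{L:fixed part}
Let $f: Z' \to Z$ be a surjective morphism of complex projective manifolds whose general fibre is connected of dimension $a>0$. If $\omega_{Z'/Z}$ is exceptional and has a nonzero section $\eta$, then $H^0(Z', \Omega^a_{Z'}) \neq 0$.
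\end{lemma}
\begin{proof}
Let $U \subseteq Z$ be a dense Zariski open set over which $f$ is smooth and $\eta$ restricts to a nonzero form $\eta_z$ on each fibre. The relative Bergman kernel is $\mathcal{B} = \sum_i |\xi_i|^2$, where the $\xi_i$ run over an orthonormal basis of the holomorphic $a$-forms on a fibre. By \cite[Theorem~0.1]{bp}, it extends to a singular metric on $\omega_{Z'/Z}$ with positive curvature current. By Theorem~\ref{T:birational}(c), this current is the divisor of $\eta$. Thus $\log(\mathcal{B}/|\eta|^2)$ is pluriharmonic on $Z'$, hence constant. On a fibre over $U$, the meromorphic functions $\xi_i/\eta_z$ are then bounded, hence constant. We conclude that $\eta_z$ spans $H^{a,0}$ of the fibre and that its norm is independent of $z \in U$.

Let $\nabla$ be the Gauss--Manin connection on the primitive cohomology of degree $a$, and let $h$ be the flat hermitian intersection form. For $v$ a local holomorphic vector field on $U$, applying $v$ and then $\overline{v}$ to the constant $h(\eta,\eta)$ gives
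\[
h(\nabla_v \eta, \eta) = 0, \qquad h(\nabla_v \eta, \nabla_v \eta) = 0.
\]
By Griffiths transversality and the first equation, $\nabla_v \eta$ has type $(a-1,1)$. Since $h$ is definite on primitive classes of this type, $\nabla_v \eta = 0$. By the global invariant cycle theorem \cite[Th\'eor\`eme~4.1.1]{deligne}, $\eta_z$ is the restriction of a class in $H^a(Z',\CC)$. The $(a,0)$-component of this class is nonzero.
\end{proof}

\section{Models and differentials}

We now approximate $X$ by varieties over $E$, and compare their differentials with those of $X$.

\begin{defn}
A subfield of $K$ is \emph{small} if it is a finitely generated extension of $E$. A \emph{model} of a small field $M$ is a smooth projective $E$-variety $Z$ with an identification $E(Z) = M$. A model is geometrically connected, and the inclusion $M \subseteq K$ extends to a dominant morphism $s = s_Z: X \to Z$. Put
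\[
\Omega_Z = s^* \Omega^1_{Z/E}, \qquad T_Z = \Omega_Z^\vee;
\]
these are bundles on $X$. The stalk of $T_Z$ at $y$ consists of the $E$-derivations $M \to K$ carrying $\calO_{Z,s(y)}$ into $\calO_y$.

Write $Z' \geq Z$ if $E(Z') \supseteq E(Z)$ and this inclusion defines a morphism $Z' \to Z$. By resolution of singularities, the models form a directed system, and any finitely many elements of $M$ define morphisms to $\PP^1$ on all sufficiently large models of $M$. If $g \in M$ defines such a morphism on $Z$, then $g \in \calO_y$ if and only if $g \in \calO_{Z,s(y)}$.
\end{defn}

\begin{defn}
Put $\Omega = \Omega^1_{X/E}$, the sheaf of K\"ahler differentials with no topology or completion. Since $\calO_y$ is the union of the rings $\calO_{Z,s(y)}$, the sheaf $\Omega$ is the direct limit of the $\Omega_Z$. The transition maps are generically injective, hence injective. Thus $\Omega$ is a subsheaf of the constant sheaf $\Omega^1_{K/E}$, and each coherent subsheaf of $\Omega$ lies in some $\Omega_Z$.

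For $M$ small, write $K\,dM$ for the subspace $K \otimes_M \Omega^1_{M/E}$ of $\Omega^1_{K/E}$. A \emph{lattice for $M$} is a coherent subsheaf of $\Omega$ with generic fibre $K\,dM$.
\end{defn}

\begin{lemma} \label{L:saturation}
Let $y \in X$ be a closed point. Let $M$ be a small field which either is contained in $\calO_y$ or contains a uniformizer of $\calO_y$. Then $\Omega_y \cap K\,dM$ is generated over $\calO_y$ by the $dg$ for $g \in M \cap \calO_y$.
\end{lemma}
\begin{proof}
Put $A = M \cap \calO_y$. For any local $E$-algebra $R$ with maximal ideal $\gothm$ and residue field $\kappa$, there is an exact sequence
\begin{equation} \label{eq:conormal}
0 \to \gothm/\gothm^2 \to \kappa \otimes_R \Omega^1_{R/E} \to \Omega^1_{\kappa/E} \to 0,
\end{equation}
because $\kappa/E$ is separable. Compare these sequences for $A$ and $\calO_y$. After extending scalars to $\kappa(y)$, the maps on the outer terms are injective. Hence $\iota: \calO_y \otimes_A \Omega^1_{A/E} \to \Omega_y$ is injective modulo $\gothm_y$.

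Let $t$ be a uniformizer at $y$. For $\xi \in \Omega_y \cap K\,dM$, we have $t^n \xi = \iota(\xi')$ for some $n \geq 0$ and some $\xi'$. If $n>0$, then $\xi'$ is divisible by $t$, and we may decrease $n$ because $\Omega_y$ is torsion-free.
\end{proof}

A lattice for $M$ need not lie in $\Omega_Z$ for any model $Z$ of $M$, because $K/M$ may be ramified. The next lemma removes the ramification without loss of degree.

\begin{lemma} \label{L:realize}
Let $\calN$ be a lattice for $M$. There is a model $Z$ with $M \subseteq E(Z)$ and $\calN \subseteq \Omega_Z$, such that the quotient of $\Omega_Z$ by the saturation of $\calN$ is nonnegative. In particular, $\deg \Omega_Z \geq \deg \calN$, and $\Omega_Z$ is nonnegative if $\calN$ is.
\end{lemma}
\begin{proof}
We may assume $M \neq E$. Choose a model $Z_0$ of $M$, and let $S$ be the finite set of closed points at which $\calN$ is not contained in $\Omega_{Z_0}$. By Lemma~\ref{L:saturation}, the valuation at each point of $S$ is nontrivial on $M$. Adding to $S$ the zeroes and poles of an element of $M \setminus E$, we may also assume $\#S \geq 2$.

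For $y \in S$, choose $g_y \in M^\times$ with a zero of some order $e_y>0$ at $y$. For distinct $y,y' \in S$, choose $u_{y,y'} \in K$ with divisor $y-y'$. The field $M'$ generated over $M$ by these elements contains a uniformizer at each point of $S$. By Lemma~\ref{L:saturation}, any sufficiently large model $Z \geq Z_0$ of $M'$ satisfies $\calN \subseteq \Omega_Z$. We may also arrange that for each $u = u_{y,y'}$, the three functions
\[
u, \qquad u^{e_y}/g_y, \qquad u^{e_{y'}} g_{y'}
\]
define morphisms $Z \to \PP^1$. At each closed point of $X$, one of the three is a unit, so its logarithmic differential lies in the stalk of $\Omega_Z$. Modulo $K\,dM$, this differential is a nonzero integer multiple of $du/u$. Thus the $du/u$ define global sections of the quotient of $\Omega_Z$ by the saturation of $\calN$. They span its generic fibre, so the quotient is nonnegative.
\end{proof}

\section{Moving the zeroes}

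In this section, we show that $T_Z^+ \neq 0$ for every model $Z$ of positive dimension. The reason is that the map $s_Z$ has too many deformations for $H^0(X,T_Z)$ to be finite-dimensional. This is the only part of the paper which uses the topology on $P_n$.

\begin{lemma} \label{L:perturb}
Let $u_1,\dots,u_m \in \gothm_F$ be not all zero. There are an index $j$ and a complete algebraically closed subfield $F' \subseteq F$, containing all of the $u_i$, with the following property. Given $\delta>0$, for every sufficiently small $\epsilon \in F$ there is an isometric $\Fq$-embedding $\sigma: F' \to F$ with
\[
\sigma(u_j) = u_j + \epsilon, \qquad |\sigma(u_i) - u_i| \leq \delta \quad (i=1,\dots,m).
\]
\end{lemma}
\begin{proof}
Let $F_i$ be the completed algebraic closure of $\Fq(u_1,\dots,u_i)$ in $F$. The absolute value on $F_0$ is trivial, so there is a largest $j$ with $u_j \notin F_{j-1}$. Put $F' = F_j$, and let $H$ be the completion of $F_{j-1}(u_j)$.

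If $|\epsilon| < \dist(u_j, F_{j-1})$, then $|u_j+\epsilon-c| = |u_j-c|$ for all $c \in F_{j-1}$. Since $F_{j-1}$ is algebraically closed, $u_j \mapsto u_j+\epsilon$ defines an isometric $F_{j-1}$-embedding $\sigma_\epsilon: H \to F$. As $\epsilon \to 0$, these converge pointwise to the inclusion, first on $F_{j-1}(u_j)$ and then on $H$.

The separable closure of $H$ is dense in $F'$, so some finite extension $H(\theta) \subseteq F'$ contains elements $v_i$ with $|u_i-v_i| \leq \delta$. By continuity of roots, the image under $\sigma_\epsilon$ of the minimal polynomial of $\theta$ has a root $\theta_\epsilon$ tending to $\theta$. Extend $\sigma_\epsilon$ by $\theta \mapsto \theta_\epsilon$, and then arbitrarily to the algebraic closure of $H$. The result is isometric because $H$ is complete, so it extends to $F'$. For small $\epsilon$ we have $|\sigma_\epsilon(v_i)-v_i| \leq \delta$, which gives the claim.
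\end{proof}

\begin{lemma} \label{L:closed range}
Let $J: \calO(1)^m \to \bigoplus_j \calO(d_j)$ be a map of bundles with nonpositive kernel, and let $V \subseteq P_1^m$ be the kernel on global sections. Then $\dim_E V < \infty$, and there is $c>0$ such that $\|Jv\| \geq c \dist(v,V)$ for all $v \in P_1^m$.
\end{lemma}
\begin{proof}
By Theorem~\ref{T:ff}(d,e), $V$ has finite dimension and does not change when $F$ is enlarged. Suppose that no such $c$ exists. After subtracting elements of $V$ and scaling by powers of $\pi$, we obtain $v_1,v_2,\ldots \in P_1^m$ with $Jv_n \to 0$ and $\dist(v_n,V) \geq c_0$ for some $c_0>0$. We may take them so small that $v_n = \ell(u_n)$ for tuples $u_n \in F^m$ of norm at most $1/2$.

Let $A$ be the perfect closure of $F[T_1,\dots,T_m]$ with the Gauss norm of radius $1/2$. The $u_n$ define points of the compact Berkovich spectrum $\calM(A)$. For $\beta \in \calM(A)$, let $F_\beta$ be a completed algebraic closure of its residue field, and define $v_\beta \in P_1(F_\beta)^m$ by applying $\ell$ to the images of the $T_i$.

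For $w \in V$, the entries of $Jv_\beta$ and of $v_\beta - w$ are limits, uniformly in $\beta$, of images of elements of $W_E(\gotho_A)[\pi^{-1}]$; this is seen by truncating the series for $\ell$. The norm of the image of such an element is continuous in $\beta$ by \cite[Theorem~4.5(a)]{kedlaya}, whose proof applies without change to $W_E$. Hence $\|Jv_\beta\|$ and $\|v_\beta-w\|$ are continuous in $\beta$. At a cluster point $\beta$ of the $u_n$, we get $Jv_\beta = 0$ and $\|v_\beta-w\| \geq c_0$ for all $w \in V$. This is impossible, since the kernel of $J$ over $F_\beta$ is again $V$.
\end{proof}

\begin{lemma} \label{L:not rigid}
If $Z$ is a model and $T_Z$ is nonpositive, then $\dim Z = 0$.
\end{lemma}
\begin{proof}
Suppose $\dim Z>0$, and embed $Z$ in $\PP^N$ so that it lies in no hyperplane. Then $s_Z$ is given by nonzero elements $x_0,\dots,x_N \in P_n$ with no common zero, for some $n>0$. Write
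\[
x_i = c_i \prod_{l=1}^m t_l^{e_{il}},
\]
where $c_i \in E^\times$ and the $t_l \in P_1$ correspond to the distinct zeroes of $x_0 \cdots x_N$. Substituting these monomials into generators of the homogeneous ideal of $Z$, we obtain homogeneous polynomials $f_j$ over $E$ which vanish at $t = (t_1,\dots,t_m)$. Let $J$ be their Jacobian matrix at $t$.

We check that $\ker J$ is nonpositive. The derivative of the substitution is
\[
\calO(1)^m \to \calO(n)^{N+1}, \qquad \tau \mapsto \Big( x_i \sum_l e_{il} \tau_l/t_l \Big)_i.
\]
It carries $\ker J$ into the preimage of $T_Z \subseteq \calO(n)^{N+1}/\calO$, which is an extension of $T_Z$ by $\calO$. If it kills a local section $\tau$, then no $\tau_l/t_l$ has a pole, because the $t_l$ have distinct zeroes. Its kernel therefore embeds into $\calO^m$. This proves the assertion.

Take $V$ and $c$ from Lemma~\ref{L:closed range}, and choose a bounded projection $\pr: P_1^m \to V$. For $\delta \in (0,1)$, let $\Sigma$ be the set of common zeroes of the $f_j$ in $P_1^m$ within distance $\delta$ of $t$. For $t',t'' \in \Sigma$ and $v = t'-t''$, Taylor's formula gives $\|Jv\| \leq C\delta\|v\|$, with $C$ independent of $\delta$. Hence
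\[
\|v - \pr(v)\| \leq \|1-\pr\| \, c^{-1} C \delta \, \|v\|.
\]
For small $\delta$, this forces $\|\pr(v)\| = \|v\|$. Then $\Sigma$ is complete and isometric to a bounded subset of $V$. Since $E$ is locally compact, $\Sigma$ is compact, and so is $\ell^{-1}(\Sigma) \subseteq \gothm_F^m$.

Now write $t_l = \ell(u_l)$ and apply Lemma~\ref{L:perturb}. Since the $f_j$ have coefficients in $E$, each embedding $\sigma$ carries $t$ to another common zero. Hence some coordinate projection of $\ell^{-1}(\Sigma)$ contains a disc in $F$. This is a contradiction, as $F$ is not locally compact.
\end{proof}

\section{Negativity of differentials}

We now improve Lemma~\ref{L:not rigid} to the statement that all slopes of $T_Z$ are positive. The subbundle $T_Z^+$ is defined only along $X$. We first make it tangent to a foliation by enlarging $Z$, and then show that the leaves are algebraic.

\begin{defn}
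A model $Z' \geq Z$ is \emph{rigid over $Z$} if $H^0(X,T_{Z'}) \to H^0(X,T_Z)$ is injective. This relation is transitive. It holds if $Z' \to Z$ is birational, as then $T_{Z'} \subseteq T_Z$.
\end{defn}

\begin{lemma} \label{L:rigid}
If $Z'$ is rigid over $Z$, then $\deg T_{Z'}^+ \leq \deg T_Z^+$, with equality only if $T_{Z'}^+ \to T_Z^+$ is an isomorphism.
\end{lemma}
\begin{proof}
The kernel of this map has no sections, so it has negative degree unless it is zero. The cokernel has positive degree unless it is zero.
\end{proof}

\begin{lemma} \label{L:leaves}
For any model $Z_0$, there is a model $Z \geq Z_0$ such that the annihilator of $T_Z^+$ in $\Omega_Z$ is a lattice for some small field.
\end{lemma}
\begin{proof}
Replace $Z_0$ by a model rigid over it for which $\deg T^+$ is least. Put $\calT = T_{Z_0}^+$. By Lemma~\ref{L:rigid}, we have $T_{Z'}^+ \cong \calT$ for every $Z'$ rigid over $Z_0$. If $\calT = 0$ we may take $Z = Z_0$, so assume $r = \rank \calT > 0$.

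We define models $Z_0 \leq Z_1 \leq \cdots$ as follows. The subbundle $T_{Z_k}^+$ lifts $s_{Z_k}$ to the Grassmann bundle of $r$-planes tangent to $Z_k$. Let $Z_{k+1}$ be a resolution of the closure of the image. The kernel of $T_{Z_{k+1}} \to T_{Z_k}$ embeds into the pullback of the vertical tangent bundle, which is
\[
(T_{Z_k}^+)^\vee \otimes (T_{Z_k}/T_{Z_k}^+).
\]
This is negative, so $Z_{k+1}$ is rigid over $Z_k$. Put $M_k = E(Z_k)$ and $M = \bigcup_k M_k$. Through the isomorphisms $T_{Z_k}^+ \cong \calT$, each element of the generic fibre $\calT_K$ defines a derivation $M \to K$.

Call $z_1,\dots,z_r \in M_0$ \emph{coordinates} if the $dz_i$ give a basis of $\calT_K^\vee$, and let $\partial_1,\dots,\partial_r$ be the dual basis. The standard affine chart of the Grassmannian shows that $M_{k+1}$ is generated over $M_k$ by the $\partial_i g$ for $g \in M_k$. In particular, the $\partial_i$ map $M$ to itself. Their $M$-span $\calD$ does not depend on the coordinates, and $K \otimes_M \calD = \calT_K$.

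Given a closed point $y$, we can choose coordinates in $\calO_{Z_0,s(y)}$ whose differentials form a basis of $\calT_y^\vee$; call these \emph{adapted} to $y$. For adapted coordinates,
\begin{equation} \label{eq:regular}
\partial_i(M \cap \calO_y) \subseteq M \cap \calO_y.
\end{equation}
Indeed, any $g \in M_k \cap \calO_y$ lies in $\calO_{Z',s(y)}$ for some model $Z' \geq Z_k$ of $M_k$. This model is rigid over $Z_0$, so $\partial_i \in \calT_y \subseteq T_{Z',y}$.

We next show that the $\partial_i$ commute. The bracket $\calD \times \calD \to \Der_E(M)/\calD$ is $M$-bilinear. Restricting derivations to $M_k$ and extending scalars, we get a map $\bigwedge^2 \calT \to T_{Z_k}/\calT$ at the generic point of $X$. By \eqref{eq:regular}, it is regular at every closed point. Its source is positive and its target is nonpositive, so it vanishes. Thus $[\partial_i,\partial_j]$ agrees on $M_k$ with an element of $\calT_K$. It kills the coordinates, so it is zero.

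Let $\Lambda \subseteq M$ be the common kernel of the $\partial_i$. Choose a very ample bundle $\calA$ on $Z_0$ with a nonzero section $e$, and a basis $(Q_\nu)$ of $H^0(Z_0,\calA^n)$. For $Q = \sum_\nu c_\nu Q_\nu$ with $c_\nu \in K$, and $\Theta$ in the ring of operators on $M$ generated by $M$ and $\calD$, put
\[
\Theta(Q) = \sum_\nu c_\nu \Theta(Q_\nu/e^n).
\]
Let $\calV^j$ be the subbundle of $\calV = \calO_X \otimes_E H^0(Z_0,\calA^n)$ killed by all operators of order less than $j$; it does not depend on $e$. For $Q$ in $\calV^j$, the expression $(\delta_1 \cdots \delta_j)(Q) \, s^*e^n$ is symmetric and $M$-multilinear in $\delta_1,\dots,\delta_j \in \calD$, and is independent of $e$. This defines an embedding
\[
\calV^j/\calV^{j+1} \to \Sym^j \calT^\vee \otimes s^*\calA^n.
\]
To see that it is regular at $y$, take $e$ nonvanishing at $s(y)$ and apply \eqref{eq:regular}. By Lemma~\ref{L:slope}, the rank of $\calV/\bigcap_j \calV^j$ is $O(n^r)$.

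This rank is that of the matrix formed by all iterated derivatives of the $Q_\nu/e^n$. By the Wronskian criterion \cite[\S II.1]{kolchin}, it equals the dimension of the $\Lambda$-span of the $Q_\nu/e^n$. Hence $\Lambda M_0$ has transcendence degree at most $r$ over $\Lambda$. The coordinates are algebraically independent over $\Lambda$, because $\partial_i z_j = \delta_{ij}$. Therefore $\Lambda_0 M_0$ is algebraic over $\Lambda_0(z_1,\dots,z_r)$ for some small field $\Lambda_0 \subseteq \Lambda$. It follows that $\Lambda_0 M_0$ is stable under the $\partial_i$, and so equals $M$.

We conclude that $M = M_k$ for some $k$, that $\Lambda$ is small, and that $K\,d\Lambda$ has codimension $r$ in $K\,dM$. Since $\calT_K$ kills $K\,d\Lambda$, the annihilator of $\calT$ in $\Omega_{Z_k}$ is a lattice for $\Lambda$.
\end{proof}

\begin{theorem} \label{T:negative}
For every model $Z$, the bundle $T_Z$ is positive. Equivalently, $H^0(X,\Omega) = 0$.
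\end{theorem}
\begin{proof}
For $Z' \geq Z$, the map $T_{Z'} \to T_Z$ is generically surjective, so we may enlarge $Z$. By Lemma~\ref{L:leaves}, we may thus assume that the nonnegative bundle $\calN = (T_Z/T_Z^+)^\vee$ is a lattice for a small field $\Lambda$. By Lemma~\ref{L:realize}, $\Lambda$ lies in the function field of a model $Z''$ with $\Omega_{Z''}$ nonnegative. By Lemma~\ref{L:not rigid}, $\dim Z'' = 0$. Hence $\Lambda = E$ and $\calN = 0$.
\end{proof}

\begin{cor} \label{C:sections}
Let $Z$ be a model of dimension $r>0$, let $\mu$ be the least slope of $T_Z$, and let $\calL$ be a line bundle on $Z$ with $\deg s^*\calL = \delta$.
\begin{enumerate}
\item[(a)]
We have $H^0(Z,\Omega^a_{Z/E}) = 0$ for all $a>0$. In particular, $H^1(Z,\calO_Z) = 0$.
\item[(b)]
We have $h^0(Z,\calL) \leq 2(1+2|\delta|/\mu)^r$.
\item[(c)]
If $\calL$ is pseudoeffective, then $\delta \geq 0$, with equality only if $\calL$ is exceptional.
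\end{enumerate}
\end{cor}
\begin{proof}
Since $s$ is dominant, a nonzero section of a bundle on $Z$ pulls back to a nonzero section on $X$. As $\bigwedge^a \Omega_Z$ is negative, this gives (a), the last assertion being Hodge symmetry.

For (b), filter $\calO_X \otimes_E H^0(Z,\calL)$ by order of vanishing along the graph of $s$ in $X \times_E Z$. The conormal bundle of the graph is $\Omega_Z$, and the filtration reaches $0$ because $Z_K$ is integral. Now apply Lemma~\ref{L:slope}.

For (c), let $\calA$ be ample. Each $\calL^m \otimes \calA$ with $m \geq 0$ is big, so its pullback to $X$ has nonnegative degree. Hence $\delta \geq 0$. If $\delta = 0$, then (b) bounds $h^0(\calL^m \otimes \calA)$ independently of $m$.
\end{proof}

\section{The $abc$ inequality}

The Mason--Stothers theorem \cite{mason, stothers} rests on the negativity of the canonical bundle of $\PP^1$. Theorem~\ref{T:negative} serves the same purpose on $X$. Since $\Omega$ has room for the cotangent bundle of a variety of any dimension, we obtain an inequality of the shape conjectured by Vojta \cite{vojta} for Zariski dense maps to constant varieties, with no error term.

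\begin{defn}
For $L$ a finite extension of $K$, let $\rho: Y \to X$ be the normalization of $X$ in $L$. Degrees on $Y$ are defined by counting closed points. Since the residue fields are algebraically closed, a line bundle on $Y$ has the same degree as its norm to $X$. Put $R(L) = \sum_{y \in Y} (e_y-1)$, where $e_y$ is the ramification index; this is the length of $\Omega^1_{Y/X}$.
\end{defn}

\begin{theorem} \label{T:vojta}
Let $Z$ be a smooth projective integral $E$-variety of dimension $r>0$, and let $D$ be a reduced divisor on $Z$ with simple normal crossings. For any finite extension $L/K$ and any dominant $E$-morphism $h: Y \to Z$,
\[
\deg h^* \omega_Z(D) < \# h^{-1}(D) + R(L).
\]
\end{theorem}
\begin{proof}
We work inside the constant sheaf $\Omega^1_{L/E}$ on $Y$. Let $\Omega'$ be the subsheaf generated by the image of $\Omega^1_{Y/E}$ together with, at each point of $h^{-1}(D)$, the logarithmic differential of a uniformizer. It contains $\rho^*\Omega$, with quotient of length at most $\#h^{-1}(D) + R(L)$. Since $h$ is dominant, $h^*\Omega^1_{Z/E}(\log D)$ embeds into $\Omega'$. Its intersection $\calG$ with $\rho^*\Omega$ is thus a bundle of rank $r$ with
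\[
\deg \calG \geq \deg h^*\omega_Z(D) - \#h^{-1}(D) - R(L).
\]

It remains to check that $\deg \calG<0$. For some model $Z'$ we have $\calG \subseteq \rho^*\Omega_{Z'}$, and so $\det \calG \subseteq \rho^*\calE$ for $\calE = \bigwedge^r \Omega_{Z'}$. Taking the norm of this inclusion gives a nonzero map from the norm of $\det \calG$ to $\Sym^{[L:K]} \calE$. The target is negative by Theorem~\ref{T:negative}.
\end{proof}

\begin{cor} \label{C:abc}
Suppose that $n>0$ and that $a,b,c \in P_n$ have no common zero and satisfy $a+b=c$. Then $abc$ has at least $n+1$ distinct zeroes on $X$.
\end{cor}
\begin{proof}
Apply Theorem~\ref{T:vojta} to $a/c: X \to \PP^1$ and $D = \{0,1,\infty\}$.
\end{proof}

For binary forms the corresponding bound is $n+2$. On $X$, the bound $n+1$ is attained.

\begin{example}
Let $E(\sqrt{d}) \subset B$ be the unramified quadratic extension of $E$. For $u \in \gothm_F$ nonzero, $w = \sum_{i \in \ZZ} \pi^i[u^{q^{-2i}}]$ is a nonzero element of $B$ with $\varphi^2(w) = \pi w$. The elements
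\[
x = \frac{w^2 + \pi^{-1}\varphi(w)^2}{2}, \qquad
y = \frac{w^2 - \pi^{-1}\varphi(w)^2}{2\sqrt{d}}, \qquad
z = w\varphi(w)
\]
lie in $P_1$ and satisfy $x^2 - dy^2 = \pi^{-1}z^2$. They have no common zero: otherwise $x$ and $y$ would lie in $Ez$, and $\pi$ would be a norm from $E(\sqrt{d})$. This gives an instance of Corollary~\ref{C:abc} with $n=2$ and three zeroes.
\end{example}

\section{Tight models}

By Theorem~\ref{T:negative}, $\deg T_Z$ is a nonnegative integer for every model $Z$. We now study the models at which it can no longer be decreased.

\begin{defn}
A model $Z$ is \emph{tight} if $E(Z)$ is algebraically closed in $K$, and $\deg T_{Z'} \geq \deg T_Z$ for every model $Z'$ with $E(Z') \supseteq E(Z)$.
\end{defn}

\begin{lemma} \label{L:tight exists}
Every small field lies in the function field of a tight model.
\end{lemma}
\begin{proof}
Among the models whose function field contains the given field, choose $Z$ with $\deg T_Z$ least. Put $M = E(Z)$ and $r = \dim Z$; we may assume $r>0$. Let $M' \subseteq K$ be finite over $M$, with a model $Z' \geq Z$. Then $T_{Z'}$ is a subsheaf of $T_Z$ of full rank, so minimality forces $T_{Z'} = T_Z$.

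For $\calA$ ample on $Z$, Corollary~\ref{C:sections}(b) now bounds $h^0(Z',\calA^n)$ by $Cn^r$, with $C$ independent of $M'$ and of $n \geq 1$. On the other hand, $h^0(Z',\calA^n)$ is asymptotic to $[M':M] \, c_1(\calA)^r n^r/r!$. Hence $[M':M]$ is bounded. We may therefore take $M'$ to be the algebraic closure of $M$ in $K$, and then $Z'$ is tight.
\end{proof}

\begin{theorem} \label{T:structure}
Let $Z$ be a tight model, and put $M = E(Z)$. Then every small field containing $M$ is the function field of a smooth projective geometrically rationally connected variety over $M$.
\end{theorem}
\begin{proof}
Let $Z' \geq Z$ be any model. The generic fibre of $Z' \to Z$ is geometrically connected, because $M$ is algebraically closed in $K$. Moreover,
\[
\deg s^*\omega_{Z'/Z} = \deg T_Z - \deg T_{Z'} \leq 0.
\]
By Corollary~\ref{C:sections}(c), if $\omega_{Z'/Z}$ is pseudoeffective, then it is exceptional and its pullback to $X$ is trivial.

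Suppose that the theorem fails. By Theorem~\ref{T:birational}(a), we can choose $Z'$ so that the generic fibre has dimension $a>0$ and is not uniruled. By Theorem~\ref{T:birational}(b) and the previous paragraph, $\calL = \omega_{Z'/Z}$ is exceptional, and we may fix an isomorphism $s^*\calL \cong \calO_X$.

Choose an embedding of $E$ into the complex numbers. By Corollary~\ref{C:sections}(a), numerically trivial line bundles on $Z'_\CC$ are torsion. By Theorem~\ref{T:birational}(c), some positive power $\calL^m$ thus has a nonzero section over $\CC$, and hence a nonzero section $\zeta$ over $E$. As $s^*\zeta$ is a nonzero element of $H^0(X,\calO) = E$, we may scale $\zeta$ so that $s^*\zeta = 1$.

Let $e$ be a nonzero rational section of $\calL$. The function $\zeta/e^m \in E(Z')$ then has the $m$-th root $w = 1/s^*e$ in $K$. Let $Z'' \geq Z'$ be a model of $E(Z')(w)$. The rational section $we$ of the pullback of $\calL$ to $Z''$ is regular, since its $m$-th power is. This pullback is a subsheaf of $\omega_{Z''/Z}$. Hence $\omega_{Z''/Z}$ has a nonzero section, and it is exceptional by the first paragraph. Lemma~\ref{L:fixed part} now produces a nonzero $a$-form on $Z''$, contradicting Corollary~\ref{C:sections}(a).
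\end{proof}

To handle good reduction, we also need to know how $X$ meets the divisors of a tight model.

\begin{lemma} \label{L:transverse}
Let $Z$ be a tight model.
\begin{enumerate}
\item[(a)]
Any lattice $\calN$ for a small field containing $E(Z)$ satisfies $\deg \calN \leq \deg \Omega_Z$.
\item[(b)]
The sheaf $\Omega/\Omega_Z$ is torsion-free.
\item[(c)]
For $y \in X$ closed, $s(y)$ is either the generic point of $Z$, or the generic point of a prime divisor whose local equation is a uniformizer of $\calO_y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from Lemma~\ref{L:realize}. It shows that no lattice for $E(Z)$ strictly contains $\Omega_Z$, which is (b). By (b), the map $\Omega_Z \to \Omega$ remains injective modulo $\gothm_y$. By \eqref{eq:conormal}, the map $\kappa(y) \otimes \gothm_{s(y)}/\gothm_{s(y)}^2 \to \gothm_y/\gothm_y^2$ is then injective, which gives (c).
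\end{proof}

\section{Finiteness theorems}

We are now ready to deduce the main results. Isotriviality is understood relative to $E$. A \emph{rational curve} in a variety over an algebraically closed field is a closed integral curve birational to $\PP^1$.

\begin{theorem} \label{T:points}
Let $V$ be a variety over a finite extension $L$ of $K$. There are a subfield $N \subseteq L$, finitely generated over $E$ and algebraically closed in $L$, and a variety $V_N$ over $N$ with base extension $V$, such that every point of $V(L) \setminus V_N(N)$ lies on a rational curve in $V_{\overline{L}}$. In particular, if $V_{\overline{L}}$ contains no rational curve, then $V(L) = V_N(N)$.
\end{theorem}
\begin{proof}
Write $L = K(\theta)$. By Lemma~\ref{L:tight exists}, there is a tight model whose function field $M$ contains the coefficients of the minimal polynomial of $\theta$, and for which $V$ descends to $N = M(\theta)$. Then $L = N \otimes_M K$ is the union of the fields $N \otimes_M M'$, as $M'$ runs over the small fields containing $M$. By Theorem~\ref{T:structure}, each of these is the function field of a geometrically rationally connected variety over $N$. In particular, $N$ is algebraically closed in $L$.

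For $x \in V(L) \setminus V_N(N)$, let $W$ be the closure of the image of $x$ in $V_N$. Its function field strictly contains $N$ and lies in some $N \otimes_M M'$. Hence $W$ has positive dimension and is dominated by a rationally connected variety, so it is uniruled. Since $x$ lies over the generic point of $W$, it lies on a rational curve in $W_{\overline{L}}$.
\end{proof}

\begin{cor} \label{C:mordell}
A nonisotrivial curve of genus at least $2$ over a finite extension of $K$ has finitely many rational points.
\end{cor}
\begin{proof}
Combine Theorem~\ref{T:points} with Theorem~\ref{T:classical}(a), taking $k$ to be the algebraic closure of $E$ in $N$.
\end{proof}

\begin{cor} \label{C:mw}
Let $A$ be an abelian variety over a finite extension $L$ of $K$, and let $E'$ be the algebraic closure of $E$ in $L$. Then $A(L)/\Tr_{L/E'}(A)(E')$ is finitely generated. In particular, $A(L)$ is finitely generated if the trace of $A$ is zero.
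\end{cor}
\begin{proof}
By Theorem~\ref{T:points}, $A(L) = A_N(N)$. Since $L/N$ is regular, every homomorphism over $L$ between abelian varieties defined over $N$ descends to $N$, by Chow's theorem \cite[\S 3]{conrad}. Hence $\Tr_{L/E'}(A) = \Tr_{N/E'}(A_N)$, and Theorem~\ref{T:classical}(b) applies.
\end{proof}

The moduli space $M_g$ contains rational curves, so the next result needs a further argument.

\begin{theorem} \label{T:shafarevich}
Let $S$ be a finite set of closed points of $X$, and let $g \geq 2$. Up to isomorphism over $\overline{K}$, there are only finitely many nonisotrivial curves of genus $g$ over $K$ with good reduction outside $S$.
\end{theorem}
\begin{proof}
We may assume $S \neq \emptyset$. Fix a tight model $Z$ whose function field $M$ contains a uniformizer at each point of $S$. Let $H$ be the fine moduli scheme over $E$ of curves of genus $g$ with a basis of the $3$-torsion of the Jacobian. It is \'etale over the stack $\calM_g$ and finite over the coarse space $M_g$.

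Let $C$ be one of the curves in question, and let $L$ be the field generated over $K$ by the $3$-torsion of its Jacobian. The cover $\rho: Y \to X$ has degree bounded in terms of $g$ and is \'etale outside $S$. We obtain a morphism $Y \setminus \rho^{-1}(S) \to H$ and, by stable reduction, a morphism $h: Y \to \overline{\calM}_g$. Let $M' \subseteq K$ be generated over $M$ by the coordinates of the moduli point of $C$ in $M_g$.

We first show that $M' = M$. By Lemma~\ref{L:transverse}(b), the sheaf $\Omega' = \rho^*(\Omega/\Omega_Z)$ embeds into $\Omega^1_{L/M}$. Away from $S$, it is the image of $\Omega^1_{Y/E}$. At a point $y$ of $Y$ above $S$ with uniformizer $t$, that image is $\Omega'_y + \calO_y\,dt$. Some power $t^e$ is a unit times an element of $M$, so $dt/t$ also lies in $\Omega'_y + \calO_y\,dt$. That is, $(1-ct)\,dt/t \in \Omega'_y$ for some $c \in \calO_y$, whence $dt/t \in \Omega'_y$. Consequently, the pullback under $h$ of the logarithmic cotangent bundle of $\overline{\calM}_g$ maps into $\Omega'$. Its image $\calG$ has generic fibre $L \otimes_{M'} \Omega^1_{M'/M}$.

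Suppose $\calG \neq 0$. On some finite cover of $Y$, the map $h$ factors through a dominant map to a variety $W$ as in Theorem~\ref{T:birational}(d), defined over a finite extension of $E$. We have $\dim W>0$ because $C$ is not isotrivial, so an ample bundle on $W$ has positive degree on this cover. Theorem~\ref{T:birational}(d) then gives $\deg \Sym^m \calG>0$, and so $\deg \calG>0$. Since $\rho$ is flat, there is a lattice $\calN \supseteq \Omega_Z$ for $M'$ with $\calG \subseteq \rho^*(\calN/\Omega_Z)$. These last two sheaves have the same rank, so $\deg \calN > \deg \Omega_Z$, contradicting Lemma~\ref{L:transverse}(a). Hence $\calG = 0$, so $M'$ is algebraic over $M$ and therefore equal to $M$.

Next, let $\Sigma$ be the set of prime divisors of $Z$ not meeting $s(X \setminus S)$. Taking the class of a divisor and its pullback to $X$ maps the free abelian group on $\Sigma$ to $\Pic(Z) \oplus \ZZ^S$. This map is injective, since a function with no zeroes or poles on $X$ is constant. The target is finitely generated by Corollary~\ref{C:sections}(a), so $\Sigma$ is finite. Let $Z^\circ$ be the complement in $Z$ of these divisors; it does not depend on $C$.

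Let $N \subseteq L$ be generated over $M$ by the coordinates of the point of $H(L)$ defined by $C$. Since $M' = M$, the extension $N/M$ is finite. As $M$ is algebraically closed in $K$, the ring $N \otimes_M K$ is a subfield of $L$; in particular, $[N:M]$ is bounded. By Lemma~\ref{L:transverse}(c), the valuation of any prime divisor of $Z^\circ$ is the restriction, with ramification index $1$, of the valuation at some $y \in X \setminus S$. By linear disjointness, each of its extensions to $N$ is induced by a point of $Y$ above $y$. Hence the normalization $Z_N^\circ$ of $Z^\circ$ in $N$ is \'etale over $Z^\circ$ in codimension $1$, and so everywhere by purity. Moreover, the nonconstant rational map $Z_N^\circ \dashrightarrow H$ given by $C$ is defined in codimension $1$. This map determines the moduli point of $C$ in $M_g(M)$.

The geometric fundamental group of $Z^\circ$ and the Galois group of $E$ are both topologically finitely generated, so only finitely many covers $Z_N^\circ$ occur. Fix one. Embed a normal compactification in projective space over its field of constants, and let $U$ be the geometric generic linear curve section of $Z_N^\circ$, a smooth connected curve over an algebraically closed field $k$. The map $U \to Z_N^\circ$ is dominant and avoids all points of codimension at least $2$. Nonconstant functions stay nonconstant on $U$, since the closure of $U$ meets their divisors of zeroes. Restriction to $U$ therefore embeds the rational maps under consideration into the set of nonconstant morphisms $U \to H_k$. This set is finite by Theorem~\ref{T:classical}(c).
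\end{proof}

\begin{thebibliography}{99}

\bibitem{arakelov}
S. Arakelov, Families of algebraic curves with fixed degeneracies, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} \textbf{35} (1971).

\bibitem{bp}
B. Berndtsson and M. P\u{a}un, Bergman kernels and the pseudoeffectivity of relative canonical bundles, \emph{Duke Math. J.} \textbf{145} (2008).

\bibitem{bm}
F. Bogomolov and M. McQuillan, Rational curves on foliated varieties, in \emph{Foliation Theory in Algebraic Geometry}, Springer, 2016.

\bibitem{bost}
J.-B. Bost, Algebraic leaves of algebraic foliations over number fields, \emph{Publ. Math. IH\'ES} \textbf{93} (2001).

\bibitem{boucksom}
S. Boucksom, Divisorial Zariski decompositions on compact complex manifolds, \emph{Ann. Sci. \'Ec. Norm. Sup.} \textbf{37} (2004).

\bibitem{bdpp}
S. Boucksom, J.-P. Demailly, M. P\u{a}un, and T. Peternell, The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension, \emph{J. Algebraic Geom.} \textbf{22} (2013).

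\bibitem{cp}
F. Campana and M. P\u{a}un, Foliations with positive slopes and birational stability of orbifold cotangent bundles, \emph{Publ. Math. IH\'ES} \textbf{129} (2019).

\bibitem{conrad}
B. Conrad, Chow's $K/k$-image and $K/k$-trace, and the Lang--N\'eron theorem, \emph{Enseign. Math.} \textbf{52} (2006).

\bibitem{deligne}
P. Deligne, Th\'eorie de Hodge, II, \emph{Publ. Math. IH\'ES} \textbf{40} (1971).

\bibitem{fargues}
L. Fargues, $G$-torseurs en th\'eorie de Hodge $p$-adique, \emph{Compos. Math.} \textbf{156} (2020).

\bibitem{ff}
L. Fargues and J.-M. Fontaine, Courbes et fibr\'es vectoriels en th\'eorie de Hodge $p$-adique, \emph{Ast\'erisque} \textbf{406} (2018).

\bibitem{fs}
L. Fargues and P. Scholze, Geometrization of the local Langlands correspondence, arXiv:2102.13459.

\bibitem{ghs}
T. Graber, J. Harris, and J. Starr, Families of rationally connected varieties, \emph{J. Amer. Math. Soc.} \textbf{16} (2003).

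\bibitem{grauert}
H. Grauert, Mordells Vermutung \"uber rationale Punkte auf algebraischen Kurven und Funktionenk\"orper, \emph{Publ. Math. IH\'ES} \textbf{25} (1965).

\bibitem{harris-mumford}
J. Harris and D. Mumford, On the Kodaira dimension of the moduli space of curves, \emph{Invent. Math.} \textbf{67} (1982).

\bibitem{hartshorne}
R. Hartshorne, Cohomological dimension of algebraic varieties, \emph{Ann. of Math.} \textbf{88} (1968).

\bibitem{howe}
S. Howe, Inscription, twistors, and $p$-adic periods, arXiv:2508.11589.

\bibitem{howe-klevdal}
S. Howe and C. Klevdal, Admissible pairs and $p$-adic Hodge structures III: Variation and unlikely intersection, arXiv:2603.22610.

\bibitem{hrushovski}
E. Hrushovski, A new strongly minimal set, \emph{Ann. Pure Appl. Logic} \textbf{62} (1993).

\bibitem{kedlaya}
K.S. Kedlaya, Nonarchimedean geometry of Witt vectors, \emph{Nagoya Math. J.} \textbf{209} (2013).

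\bibitem{kolchin}
E.R. Kolchin, \emph{Differential Algebra and Algebraic Groups}, Academic Press, 1973.

\bibitem{kollar}
J. Koll\'ar, \emph{Rational Curves on Algebraic Varieties}, Springer, 1996.

\bibitem{lang-neron}
S. Lang and A. N\'eron, Rational points of abelian varieties over function fields, \emph{Amer. J. Math.} \textbf{81} (1959).

\bibitem{lpt}
F. Loray, J.V. Pereira, and F. Touzet, Singular foliations with trivial canonical class, \emph{Invent. Math.} \textbf{213} (2018).

\bibitem{manin}
Yu.I. Manin, Rational points of algebraic curves over function fields, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} \textbf{27} (1963).

\bibitem{mason}
R.C. Mason, \emph{Diophantine Equations over Function Fields}, Cambridge Univ. Press, 1984.

\bibitem{miyaoka}
Y. Miyaoka, Deformations of a morphism along a foliation and applications, in \emph{Algebraic Geometry, Bowdoin 1985}, Amer. Math. Soc., 1987.

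\bibitem{nakayama}
N. Nakayama, \emph{Zariski-Decomposition and Abundance}, MSJ Memoirs 14, 2004.

\bibitem{parshin}
A.N. Parshin, Algebraic curves over function fields, I, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} \textbf{32} (1968).

\bibitem{stothers}
W.W. Stothers, Polynomial identities and Hauptmoduln, \emph{Quart. J. Math. Oxford} \textbf{32} (1981).

\bibitem{viehweg}
E. Viehweg, Weak positivity and the additivity of the Kodaira dimension, II, in \emph{Classification of Algebraic and Analytic Manifolds}, Birkh\"auser, 1983.

\bibitem{vz}
E. Viehweg and K. Zuo, Base spaces of non-isotrivial families of smooth minimal models, in \emph{Complex Geometry (G\"ottingen, 2000)}, Springer, 2002.

\bibitem{vojta}
P. Vojta, A more general $abc$ conjecture, \emph{Int. Math. Res. Not.} (1998), no.~21.

\end{thebibliography}

\end{document}
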